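# Strongly invariant operators on Grassmannian, Lagrangian and spinorial geometries of every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which homomorphisms of generalized Verma modules lift to semi-holonomic Verma modules for all Grassmannians $Gr(p,q)$, all Lagrangian Grassmannians and all spinor varieties, in every infinitesimal character. The answer is an interlacing condition on the two highest weights. For $Gr(3,3)$ it corrects the classification of Slovák and Souček, and for $Gr(n,n)$ it settles their question about the longest arrow. No computer calculation is used.

## 1. The problem and the result

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n^+$ be a $|1|$-graded complex reductive Lie algebra and put $\mathfrak p=\mathfrak l\oplus\mathfrak n^+$. Following [ES], let $\bar{\mathfrak U}$ be the tensor algebra of $\mathfrak g$ modulo the relations $xy-yx=[x,y]$ for $x\in\mathfrak p$, $y\in\mathfrak g$. A $\mathfrak p$-module $E$ gives modules
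$$
M(E)=\mathfrak U(\mathfrak g)\otimes_{\mathfrak U(\mathfrak p)}E=\bigoplus_k S^k\mathfrak n^-\otimes E,\qquad
\bar M(E)=\bar{\mathfrak U}\otimes_{\mathfrak U(\mathfrak p)}E=\bigoplus_k(\mathfrak n^-)^{\otimes k}\otimes E,
$$
and a projection $\bar M(E)\to M(E)$. A homomorphism $M(E')\to M(E)$ **lifts** if it is covered by a homomorphism $\bar M(E')\to\bar M(E)$. The corresponding differential operator on $G/P$ is then *strongly invariant* in the sense of [SS], and it extends to all curved geometries of that type. Lifting is a linear problem, so it is unaffected by complexification. For disconnected $P$ one averages a lift over the components.

### Previous results

The homomorphisms themselves are known [B, BES]. The following was known about lifting.

* Eastwood and Slovák [ES] solved the conformal case, which includes $Gr(2,2)$.
* The BGG operators in regular character lift, by the construction of Čap, Slovák and Souček [CSS].
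* Návrat [N] proved that the fourth-order nonstandard operators between forms on $Gr(2,n)$ are not strongly invariant.
* Sawon [Sa] studied $E_6$.
* Slovák and Souček [SS] proved that three families on $Gr(3,3)$ do not lift. For the longest arrow they used a computer certificate for a $1764\times1764$ system, and they left $Gr(n,n)$, $n\ge4$, open. Their Theorems 4 and 5 also assert that all other homomorphisms on $Gr(3,3)$ lift. That assertion needs correction, as Section 7 shows by a direct calculation.

### The main theorem

We treat three series.

| Type | $\mathfrak g$ | $\mathfrak l$ | $\mathfrak n^-$ | $\rho$ |
|---|---|---|---|---|
| A (Grassmannian) | $\mathfrak{gl}_{p+q}$ | $\mathfrak{gl}_p\oplus\mathfrak{gl}_q$ | $(\mathbb C^p)^*\otimes\mathbb C^q$ | $(p+q-1,\dots,0)$ |
| C (Lagrangian) | $\mathfrak{sp}_{2n}$ | $\mathfrak{gl}_n$ | $S^2(\mathbb C^n)^*$ | $(n,\dots,1)$ |
| D (spinorial) | $\mathfrak{so}_{2n}$ | $\mathfrak{gl}_n$ | $\Lambda^2(\mathbb C^n)^*$ | $(n-1,\dots,0)$ |

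Using $\mathfrak{gl}$ instead of $\mathfrak{sl}$ changes nothing. Let $F(\lambda)$ be the finite-dimensional irreducible $\mathfrak p$-module with highest weight $\lambda-\rho$, and put $M(\lambda)=M(F(\lambda))$. Thus $\lambda$ is strictly decreasing. In type A this holds within each block of $(\lambda_1,\dots,\lambda_p\,|\,\lambda_{p+1},\dots,\lambda_{p+q})$, as in the tables of [SS].

A nonzero homomorphism $M(\mu)\to M(\lambda)$ forces $\lambda$ and $\mu$ to be Weyl conjugate and to differ by an integer vector. For $\mu\ne\lambda$ we may therefore assume that all entries lie in $\mathbb Z$ in type A (after twisting by a character), and that they all lie in $\mathbb Z$ or all in $\frac12+\mathbb Z$ in types C and D.

**Theorem.** *Let $\phi:M(\mu)\to M(\lambda)$ be a nonzero homomorphism with $\mu\neq\lambda$, in any infinitesimal character.*

1. *In type A, $\phi$ lifts if and only if $\mu_i\ge\lambda_{i+1}$ for $1\le i\le p-1$.*
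2. *In types C and D, $\phi$ lifts if and only if $\mu_i\ge\lambda_{i+2}$ for $1\le i\le n-2$.*

Equivalently, the skew diagram between the two highest weights of $\mathfrak{gl}_p$ contains no $2\times2$ square in type A, and the one for $\mathfrak{gl}_n$ contains no $3\times3$ square in types C and D. Together with [ES], this solves the lifting problem for every $|1|$-grading of a classical complex simple Lie algebra.

**Corollary.**

1. *On $Gr(p,q)$, the nonzero homomorphisms that lift are, up to scale, exactly the nonzero compositions of BGG arrows of the regular or singular pattern.*
2. *On $Gr(n,n)$, $n\ge2$, the longest arrow of a regular pattern never lifts.*
3. *Consider the invariant operators between line bundles, and let $k\ge1$. The operator $\det(\partial)^k$ on $Gr(n,n)$, $n\ge2$, or in type C, $n\ge3$, lifts exactly for $k=1$. The operator $\mathrm{Pf}(\partial)^k$ in type D, with $n\ge4$ even, lifts exactly for $k\le2$.*

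An operator that does not lift may still have a curved analogue, as the Paneitz operator does. We do not address that question or the exceptional algebras.

Write $m(\lambda,\mu)=\dim\operatorname{Hom}(M(\mu),M(\lambda))$, and let $\bar m(\lambda,\mu)$ be the dimension of the subspace of homomorphisms that lift. Put $\delta=1$ in type A and $\delta=2$ in types C and D.

## 2. Two general lemmas

The relations of $\bar{\mathfrak U}$ are Lie relations, so its modules can be tensored. For a $\mathfrak g$-module $W$ there are compatible isomorphisms
$$M(E\otimes W)\cong M(E)\otimes W,\qquad \bar M(E\otimes W)\cong\bar M(E)\otimes W$$
extending the identity of $E\otimes W$. They are bijective because they induce the identity on the associated graded spaces.

The first lemma is the curved translation principle of [ES].

**Lemma 1.** *Let $W$ be a finite-dimensional $\mathfrak g$-module on which the eigenvalues of the grading element differ by at most $2$. Let $\mu'-\mu$ and $\lambda'-\lambda$ be weights of $W$. If $\phi:M(\mu)\to M(\lambda)$ lifts, so does every composition*
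$$M(\mu')\xrightarrow{\ \iota\ }M(\mu)\otimes W\xrightarrow{\phi\otimes1}M(\lambda)\otimes W\xrightarrow{\ \pi\ }M(\lambda').$$

*Proof.* The symmetric tensors of degree at most two form a $\mathfrak p$-submodule of $\bar M(E)$. It projects isomorphically onto the part of $M(E)$ of degree at most two. Hence every homomorphism of order at most two lifts. Comparing eigenvalues of the grading element shows that $\iota$ and $\pi$ have order at most two. ∎

The second lemma is our obstruction. Let $L(\lambda)$ be the simple quotient of $M(\lambda)$.

**Lemma 2.** *If $\mu\ne\lambda$ and $\bar m(\lambda,\mu)\ne0$, then $m(\nu,\mu)\neq0$ for some $\mathfrak l$-constituent $F(\nu)$ of $\mathfrak n^-\otimes L(\lambda)$.*

*Proof.* Put $L=L(\lambda)$ and regard $\mathfrak n^-$ as the $\mathfrak p$-module $\mathfrak g/\mathfrak p$. The tensors of positive degree give an exact sequence
$$0\to\bar M(\mathfrak n^-)\to\bar M(\mathbb C)\to\mathbb C\to0 .$$
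The inclusion $F(\lambda)\subset L$ induces $\bar\Delta:\bar M(\lambda)\to\bar M(\mathbb C)\otimes L$. This map covers the injection $\Delta:M(\lambda)\to M(L)=M(\mathbb C)\otimes L$.

Let $\bar\phi$ lift $\phi\ne0$. The image of $\phi$ is a proper submodule, so it maps to zero in $L$. Hence $\bar\Delta\bar\phi$ takes values in $\bar M(\mathfrak n^-)\otimes L$. Restricting to $F(\mu)$ and projecting gives a homomorphism
$$\psi:M(\mu)\to M(\mathfrak n^-)\otimes L=M(\mathfrak n^-\otimes L).$$
Its composition with the map to $M(\mathbb C)\otimes L$ is $\Delta\phi$, so $\psi\ne0$.

The $\mathfrak p$-module $\mathfrak n^-\otimes L$ is the union of a chain $0=E_0\subset E_1\subset\cdots$ with finite-dimensional irreducible quotients. Take the least $j$ with $\operatorname{im}\psi\subset M(E_j)$ and project to $M(E_j/E_{j-1})$. ∎

## 3. A model independent of the rank

Fix an invariant form on $\mathfrak g$ for which the coordinate weights $\epsilon_i$ are orthonormal. Let $Y_\alpha,Z_\alpha$ be dual bases of $\mathfrak n^-,\mathfrak n^+$, and let $H_\beta,H^\beta$ be dual bases of $\mathfrak l$. Number tensor factors from the right. For $v=y_k\cdots y_1f\in\bar M(\lambda)$ and $Z\in\mathfrak n^+$,
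$$Zv=\sum_j y_k\cdots y_{j+1}[Z,y_j]\,y_{j-1}\cdots y_1f .$$
Invariance of the form gives $-\sum_\alpha Y_\alpha\otimes[Z_\alpha,y]=\sum_\beta[H_\beta,y]\otimes H^\beta$. Therefore
$$\Theta v:=-\sum_\alpha Y_\alpha\otimes Z_\alpha v=\sum_{j=1}^k c_j\Omega_jv. \tag{1}$$
Here $c_j$ moves factor $j$ to the far left. The operator $\Omega_j=\sum_\beta H_\beta\otimes H^\beta$ acts with $H_\beta$ on factor $j$ and with $H^\beta$ on everything to its right.

The weights $\lambda,\mu$ determine the order $k$. Put
$$X=\operatorname{Hom}_{\mathfrak l}\bigl(F(\mu),(\mathfrak n^-)^{\otimes k}\otimes F(\lambda)\bigr),$$
and let $\sigma_j$ symmetrize factors $1,\dots,j$. Frobenius reciprocity gives
$$\operatorname{Hom}(M(\mu),M(\lambda))=\sigma_kX\cap\ker(\sigma_{k-1}\Theta),\qquad
\{\text{maps that lift}\}=\sigma_k(\ker\Theta|_X). \tag{2}$$

The Casimir element of $\mathfrak l$, corrected by an element of the centre of $\mathfrak l$, acts on each $F(\nu)$ by $|\nu|^2-|\rho|^2$. It acts by zero on $\mathfrak n^-$, whose highest weight is minus a simple root. Hence $\sum H_\beta\otimes H^\beta$ acts on $F(\nu')\subset\mathfrak n^-\otimes F(\nu)$ by
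$$\tfrac12\bigl(|\nu'|^2-|\nu|^2\bigr). \tag{3}$$

We now use Schur–Weyl duality and Young's orthogonal form (see [OV]), with standard skew tableaux written as paths. Let $V$ be $\mathbb C^r$ or its dual. A *path* between two strictly decreasing $r$-tuples is a sequence of moves through such tuples. Each move raises one entry by $1$ if $V=\mathbb C^r$, and lowers one entry by $1$ in the dual case. We record a path by the midpoints $(t_1,\dots,t_N)$ of its moves.

For irreducible $\mathfrak{gl}_r$-modules $F,F'$, the space $\operatorname{Hom}_{\mathfrak{gl}_r}(F',V^{\otimes N}\otimes F)$ has a basis $v_P$ indexed by the paths between their shifted highest weights. It is obtained by applying Pieri's rule one factor at a time. The transposition $s_j$ of factors $j,j+1$ acts by
$$s_jv_P=\ell^{-1}v_P+\sqrt{1-\ell^{-2}}\;v_{s_jP},\qquad \ell=\pm(t_{j+1}-t_j). \tag{4}$$
The sign is $+$ for raising and $-$ for lowering. The sequence $s_jP$, with $t_j$ and $t_{j+1}$ exchanged, is a path exactly when $|\ell|>1$.

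By (3), the operators in (1) take the following form.

* **Type A.** A basis of $X$ is indexed by pairs consisting of a lowering path $(t_j)$ for the first block and a raising path $(t'_j)$ for the second. Permutations act diagonally, and $\Omega_j=t'_j-t_j$.
* **Types C and D.** Take the span of the lowering paths of length $2k$ from $\lambda$ to $\mu$. Then $X$ is the subspace on which $s_1,s_3,\dots,s_{2k-1}$ act by $+1$ in type C and by $-1$ in type D. The group $S_k$ permutes the pairs of factors, and $\Omega_j=-(t_{2j-1}+t_{2j})$.

If $m(\lambda,\mu)\ne0$, a path exists, so $\mu_i\le\lambda_i$. (In type A, here and in the rest of this paragraph, use only the first block.) The number of moves with midpoint $t$ is
$$h(t)=\#\{i:\lambda_i>t>\mu_i\}=\#\{i:\lambda_i>t\}-\#\{i:\mu_i>t\}.$$
Call $\max_t h(t)$ the **height** of the pair. It exceeds $\delta$ exactly when $\lambda_{i+\delta}>\mu_i$ for some $i$. So the Theorem says that *$\phi$ lifts if and only if the height is at most $\delta$.*

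**Lemma 3.** *If $\lambda_i=\mu_i$, then deleting this entry from both weights, which lowers the rank by one, changes neither $m$ nor $\bar m$.*

*Proof.* The entry never moves. It does not restrict the other moves, because earlier entries of its block start and end above it, and later ones start and end below it. So the two pairs have the same paths, the same operators (1) and (4), and the same spaces (2). ∎

**Lemma 4.** *The Theorem in type D implies the Theorem in type C.*

*Proof.* Let $(\lambda,\mu)$ be of type C with $m\ne0$. Choose a large finite interval $J=-J$ in the coset containing the entries. Regard the sets $\lambda^\vee=J\setminus(-\lambda)$ and $\mu^\vee=J\setminus(-\mu)$ as weights of type D. The map $(t_j)\mapsto(-t_j)$ is a bijection $P\mapsto P^\vee$ between the lowering paths for the two pairs. In particular, their heights agree.

Each path is an ordering of the same set of boxes, so we can choose signs with $\varepsilon(s_jP)=-\varepsilon(P)$. By (4), the map $v_P\mapsto\varepsilon(P)v_{P^\vee}$ intertwines $s_j$ with $-s_j$. It therefore identifies the two spaces $X$. It commutes with $S_k$, since permutations of pairs are even, and it turns $\Theta$ into $-\Theta$. By (2), both $m$ and $\bar m$ are preserved. ∎

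This transposition of diagrams is familiar from super duality [CLW]. From now on the type is A or D. In type D we fix the coset $\mathbb Z$ or $\frac12+\mathbb Z$, and all arguments apply to both.

## 4. Reduction to words

We use weight diagrams as in [BS]. The *positions* are the integers in type A and the positive elements of the coset in type D. They are listed from left to right in decreasing order.

In type A, label $x$ by $\mathsf a$, $\mathsf b$, $\times$ or $\circ$ according as it occurs in the first block only, the second block only, both, or neither. In type D, use these labels according as only $x$, only $-x$, both, or neither occurs. We call $\mathsf a$ and $\mathsf b$ *letters*.

In type A the infinitesimal character is given by the multiset of entries. In type D it is given by the multiset of absolute values and, if no entry is zero, the parity of the number of negative entries.

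If $\lambda,\mu$ have the same infinitesimal character, their letters occupy the same positions. Reading these positions in order gives the **word** of $(\lambda,\mu)$:

| letter of $\lambda$ | $\mathsf a$ | $\mathsf b$ | $\mathsf a$ | $\mathsf b$ |
|---|---|---|---|---|
| letter of $\mu$ | $\mathsf b$ | $\mathsf a$ | $\mathsf a$ | $\mathsf b$ |
| letter of the word | $\mathsf u$ | $\mathsf d$ | $\mathsf a$ | $\mathsf b$ |

The *level* at a point of the word is the number of preceding $\mathsf u$'s minus the number of preceding $\mathsf d$'s. The final level is $0$ in type A. It is even in type D when no entry is zero.

Suppose $m(\lambda,\mu)\ne0$. Then $h(t)$ is the level after the letters at positions greater than $t$. In type D this holds for $t\ge0$, and $h(-t)=h(t)$. Thus all levels are nonnegative, and the height is the largest level.

### Translation

We recall the standard facts [H]. For infinitesimal characters $\chi,\chi'$ and a finite-dimensional module $W$, the functors $T=\mathrm{pr}_{\chi'}(-\otimes W)$ and $T^*=\mathrm{pr}_\chi(-\otimes W^*)$ between the corresponding parts of category $\mathcal O$ are exact and biadjoint. The module $M(\nu)\otimes W$ is filtered by the $M(\nu')$ with $F(\nu')$ a constituent of $F(\nu)\otimes W$. Factors with a larger eigenvalue of the grading element come first, as submodules.

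Adjunction has the following consequence.

$(*)$ *If $M(\lambda)$ is a submodule of some $T^*N$, or $M(\mu)$ is a quotient of some $T^*N$, then $T$ is injective on $\operatorname{Hom}(M(\mu),M(\lambda))$.*

Indeed, the composition of $\phi\ne0$ with the given injection or surjection is nonzero, and its adjoint factors through $T\phi$.

The next lemma extends the Enright–Shelton reduction [EnS] to the lifting problem.

**Lemma 5.** *In type D it suffices to prove the Theorem for pairs without zero entries. For such pairs, and for all pairs in type A:*

1. *The numbers $m,\bar m$ depend only on the word $\omega$. We write them as $m(\omega),\bar m(\omega)$.*
2. *They are unchanged by deleting a letter $\mathsf a$ or $\mathsf b$ at level zero.*
3. *In type D they are unchanged by flipping the last letter: $\mathsf u\leftrightarrow\mathsf d$ or $\mathsf a\leftrightarrow\mathsf b$.*

*Proof.* Consider the following operations $\nu\mapsto\nu'$, applied to all weights of one infinitesimal character.

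(a) Exchange two different neighbouring symbols, at least one of which is $\circ$ or $\times$.

(b) In half-integral type D, change the letter at position $\frac12$, if there is one.

(c) In integral type D, if there is a letter at position $1$ and no zero entry, replace the entry $\pm1$ by $0$.

Take $W$ to be the standard module or its dual. For exchanging $\times$ and $\circ$, take the exterior square instead. In each case Pieri's rule gives
$$TM(\nu)\cong M(\nu'),\qquad T^*M(\nu')\cong M(\nu).$$
To see this, note that the new infinitesimal character specifies which value (absolute value in type D) must change. When a $\times$ is exchanged with a letter, only one of its two entries can move without creating a repetition. When it is exchanged with $\circ$, both move. In the inverse of (c), the parity selects one of $\pm1$.

By $(*)$ and Lemma 1, both functors are injective on these Hom spaces and preserve lifting. So the operations preserve $m$ and $\bar m$.

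A zero entry can be removed by clearing position $1$ with (a) and then inverting (c). This appends one letter to the word. The new final level is even and exceeds the previous level by at most one. So the condition that all levels are at most $2$ is unchanged. This proves the first assertion.

By (a), the numbers depend only on the word and the number of symbols $\times$. A $\times$ to the left of all other occupied positions can be added or removed by Lemma 3. This proves 1. A letter $\mathsf a$ or $\mathsf b$ at level zero is an entry with the same index in $\lambda$ and $\mu$, so Lemma 3 also gives 2.

For 3, move the last letter to the smallest position. Then apply (b), or apply (c) followed by its inverse for the opposite parity. ∎

Now put two consecutive letters at positions $x+1,x$. Let $T$ be the translation, by the standard module or its dual, that changes the (absolute) value $x+1$ to $x$. If $\nu$ has $\circ\times$ at these positions, write $\nu_{\mathsf{ab}}$ and $\nu_{\mathsf{ba}}$ for the weights having the indicated letters there instead. Pieri's rule shows that $T$ kills the Verma modules with $\mathsf{aa}$ or $\mathsf{bb}$ there, and that
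$$TM(\nu_{\mathsf{ab}})\cong M(\nu)\cong TM(\nu_{\mathsf{ba}}).$$
It also gives an exact sequence
$$0\to M(\nu_{\mathsf{ab}})\to T^*M(\nu)\to M(\nu_{\mathsf{ba}})\to0. \tag{5}$$
By $(*)$, this $T$ is injective on $\operatorname{Hom}(M(\mu),M(\lambda))$ whenever $\lambda$ reads $\mathsf{ab}$ or $\mu$ reads $\mathsf{ba}$ at these positions. Hence $m(\omega)=0$ if $\omega$ contains the consecutive letters $\mathsf{ua}$ or $\mathsf{ub}$. Using Lemma 1 as well, we get
$$m(\omega_1\mathsf{ud}\,\omega_2)\le m(\omega_1\omega_2),\qquad
\bar m(\omega_1\mathsf{ud}\,\omega_2)\le\bar m(\omega_1\omega_2). \tag{6}$$

Call a word *admissible* if all its levels are nonnegative and $\mathsf a,\mathsf b$ occur only at level zero. The next lemma is the part of the known classification of homomorphisms that we need.

**Lemma 6.** *If $m(\omega)\ne0$, then $\omega$ is admissible and $m(\omega)=1$.*

*Proof.* We already know that the levels are nonnegative. If $\omega$ contains $\mathsf{ud}$, apply (6) and induction on the length. Deleting $\mathsf{ud}$ does not change the levels of the other letters.

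Otherwise a $\mathsf u$ can be followed only by $\mathsf u$. So $\omega$ is a word in $\mathsf a,\mathsf b$ followed by $\mathsf u^s$, and it is admissible. If $s=0$, then $\lambda=\mu$ and $m=1$. If $s>0$, the type is D and $s$ is even. Flip the last letter and apply the first case. ∎

## 5. Height at most $\delta$: the lift exists

First, $\bar m(\mathsf{ud})=1$. To see this, place the two letters at neighbouring positions. Then $k=1$, the space $X$ is nonzero by Pieri's rule, and $\Theta=0$ by (3).

**Lemma 7.** *If $\omega_1$ ends at level zero and $\bar m(\omega_1)=\bar m(\omega_2)=1$, then $\bar m(\omega_1\omega_2)=1$.*

*Proof.* Let $(\lambda,\mu)$ have word $\omega_1\omega_2$. Let $\nu$ agree with $\mu$ at the positions of $\omega_1$ and with $\lambda$ elsewhere. By Lemma 5(2), there are nonzero homomorphisms
$$M(\mu)\xrightarrow{\phi_2}M(\nu)\xrightarrow{\phi_1}M(\lambda)$$
that lift. We must show that $\phi_1\phi_2\ne0$.

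Choose a factor $\mathsf{ud}$ of $\omega_1$, bring it to neighbouring positions by operation (a), and apply $T$. Both $\mu$ and $\nu$ read $\mathsf{ba}$ there, so both maps stay nonzero. Repeat until no $\mathsf u$ or $\mathsf d$ is left in $\omega_1$. Then $\phi_1$ has become a nonzero endomorphism of a Verma module, hence an isomorphism. The translated composition is therefore nonzero, and so is $\phi_1\phi_2$. ∎

**Lemma 8.** *If $\bar m(\omega_1\omega_2)=1$ and $\omega_1$ ends at a positive level, then $\bar m(\omega_1\mathsf{du}\,\omega_2)=1$.*

*Proof.* Realize $\omega_1\omega_2$ by a nonzero map $\phi:M(\mu)\to M(\lambda)$, with $\circ\times$ between the two parts. Using (5), form
$$\psi:M(\mu_{\mathsf{ab}})\hookrightarrow T^*M(\mu)\xrightarrow{T^*\phi}T^*M(\lambda)\xrightarrow{\ \pi\ }M(\lambda_{\mathsf{ba}}).$$
Its word is $\omega_1\mathsf{du}\,\omega_2$, and it lifts by Lemma 1.

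The adjoint of $\pi$ is a nonzero endomorphism of $M(\lambda)$. So the adjoint of $\pi\circ T^*\phi$ is a nonzero multiple of $\phi$. If $\psi$ were zero, $\pi\circ T^*\phi$ would induce a nonzero map $M(\mu_{\mathsf{ba}})\to M(\lambda_{\mathsf{ba}})$. The word $\omega_1\mathsf{ba}\,\omega_2$ of that map is not admissible, contradicting Lemma 6. ∎

Now let $m(\omega)\neq0$, with all levels at most $\delta$. By Lemmas 5 and 6 we may delete every $\mathsf a$ and $\mathsf b$.

In type A, what remains is $(\mathsf{ud})^r$, and Lemma 7 gives $\bar m=1$.

In type D, flipping the last letter if necessary makes the final level zero. The word is then a product of words $\mathsf u(\mathsf{ud})^r\mathsf d$ with $r\ge0$. We have $\bar m(\mathsf{uu})=\bar m(\mathsf{ud})=1$. Lemma 8 gives $\bar m=1$ for $\mathsf{uu}(\mathsf{du})^r=\mathsf u(\mathsf{ud})^r\mathsf u$, and a flip gives it for $\mathsf u(\mathsf{ud})^r\mathsf d$. Lemma 7 gives $\bar m=1$ for the product.

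Since $m(\omega)=1$, every homomorphism with word $\omega$ lifts.

## 6. Height greater than $\delta$: no lift exists

Suppose $\bar m(\omega)\ne0$ and some level exceeds $\delta$. Delete every $\mathsf a$ and $\mathsf b$. Write $\omega=\omega_1\mathsf u\,\omega_2$, where the displayed $\mathsf u$ is the first letter reaching level $\delta+1$. By (6), deleting factors $\mathsf{ud}$ inside $\omega_1$ and inside $\omega_2$ keeps $\bar m$ nonzero. This leaves
$$\mathsf u^{\delta+1}\mathsf d^{\,r}\mathsf u^s,\qquad r\le\delta+1 .$$

In type A the final level is zero, so the word is $\mathsf{uudd}$.

In type D the number $r+s$ is odd. If $s\ge2$, flip the last letter and delete the final $\mathsf{ud}$, and repeat as needed. If $s=1$, flip the last letter. We arrive at $\mathsf{uuud}$, which is equivalent to $\mathsf{uuuu}$, or at $\mathsf{uuuddd}$.

We exclude these three words by Lemmas 2 and 6.

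### The word $\mathsf{uudd}$ in type A

This case is known from [ES]. Take $\lambda=(3,2|1,0)$ and $\mu=(1,0|3,2)$. Then $L(\lambda)=\mathbb C$, so Lemma 2 forces $\nu=(3,1|2,0)$. The word of $(\nu,\mu)$ is $\mathsf{ubad}$, which is not admissible.

### The word $\mathsf{uuuu}$ in type D

Take $\lambda=(c+3,c+2,c+1,c)$, with $c=\frac12$ or $c=1$ according to the coset. Call $\frac12\sum_i(\lambda_i-\nu_i)$ the *depth* of $\nu$. The module $L(\lambda)$ is finite-dimensional, with highest weight $(c,c,c,c)$ and lowest weight $-(c,c,c,c)$. So the constituents of $\mathfrak n^-\otimes L(\lambda)$ have depths between $1$ and $4c+1$.

The weight $\mu$ reads $\mathsf{bbbb}$. The admissible words for $(\nu,\mu)$ are therefore $\mathsf{uuuu}$, $\mathsf{bbuu}$ and $\mathsf{bbbb}$. They give depths $0$, $2c+5$ and $4c+6$. None lies in the required range.

### The word $\mathsf{uuuddd}$ in type D

By Lemma 5 we may take any large $c$ in the coset and put
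$$\lambda=(c+5,c+4,c+3,-c,-c-1,-c-2),$$
$$\mu=(c+2,c+1,c,-c-3,-c-4,-c-5).$$
The admissible words for $(\nu,\mu)$ are $\mathsf b^{3-r}\mathsf u^r\mathsf d^r\mathsf a^{3-r}$ with $0\le r\le3$. They give
$$\lambda-\nu\in\{0,\ (1,1,3,1,1,3),\ (2,3,3,2,3,3),\ (3,3,3,3,3,3)\}. \tag{7}$$

**Claim.** *For large $c$, every constituent $F(\kappa)$ of $L(\lambda)$ of depth $k\le8$ satisfies $\lambda-\kappa=(0,i,i,0,j,j)$ for some $i,j$.*

Granting this, let $F(\nu)$ be a constituent of $\mathfrak n^-\otimes L(\lambda)$ of depth at most $9$. Then $\lambda-\nu$ is obtained from some $(0,i,i,0,j,j)$ by adding $1$ to two different coordinates. So it is nonzero, its first coordinate is at most $1$, and its second and third coordinates differ by at most $1$. No vector in (7) has these properties, which contradicts Lemma 2.

*Proof of the Claim.* The case $k=0$ is clear, and there are finitely many possible differences $\gamma=\lambda-\kappa$ with $1\le k\le8$. It suffices to show that a difference $\gamma$ occurring for arbitrarily large $c$ has the stated form. Put $\alpha=(\gamma_3,\gamma_2,\gamma_1)$ and $\beta=(\gamma_6,\gamma_5,\gamma_4)$. Both are partitions. With $V=(\mathbb C^6)^*$, let
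$$Y=\operatorname{Hom}_{\mathfrak l}\bigl(F(\kappa),V^{\otimes2k}\otimes F(\lambda)\bigr).$$

For large $c$, the first three entries and the last three move independently. A path consists of the set $I\subset\{1,\dots,2k\}$ of times at which the first triple moves, together with standard tableaux of shapes $\alpha$ and $\beta$. Thus $Y=\bigoplus_IY_I$ has a basis independent of $c$.

Let $K_{2k}\subset S_{2k}$ be the stabilizer of the pairing $\{1,2\},\{3,4\},\dots$. Since $F(\kappa)$ occurs in $L(\lambda)$, the natural map
$$V^{\otimes2k}\otimes F(\lambda)\to S^k(\Lambda^2V)\otimes F(\lambda)\to L(\lambda)$$
gives a nonzero linear form $\xi$ on $Y$. It has two properties:

(i) $\xi\circ g=\operatorname{sgn}(g)\,\xi$ for $g\in K_{2k}$.

(ii) $\xi(Y_I)=0$ if $I$ contains exactly one of $1,2$.

Property (i) expresses the symmetries of $S^k(\Lambda^2V)$. For (ii), such paths reach $\lambda'=\lambda-\epsilon_3-\epsilon_6$ after two moves. Since $|\lambda'|=|\lambda|$, formulas (1) and (3) show that $\mathfrak n^+$ kills $F(\lambda')\subset\mathfrak n^-\otimes F(\lambda)$. This constituent generates a proper submodule of $M(\lambda)$, which maps to zero in $L(\lambda)$.

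Let $c\to\infty$. In (4), the number $\ell$ is constant if moves $j$ and $j+1$ belong to the same triple. Otherwise $|\ell|\to\infty$, so $s_jv_P\to v_{s_jP}$. The representations of $S_{2k}$ therefore converge to a representation in which $gY_I=Y_{gI}$. In it, $Y_{\{1,\dots,|\alpha|\}}$ is the product $S^\alpha\otimes S^\beta$ of Specht modules for $S_{|\alpha|}\times S_{|\beta|}$.

Normalize $\xi$ to have length one and pass to a convergent subsequence. Its limit is a nonzero form satisfying (i) and (ii) for the limit representation. The group $K_{2k}$ permutes the pairs transitively, so this form vanishes on $Y_I$ unless $I$ is a union of pairs. Hence $|\alpha|=2i$ and $|\beta|=2j$ for some $i,j$, and the form is nonzero on $Y_{\{1,\dots,2i\}}$.

By (i), $S^\alpha$ contains the sign character of $K_{2i}$. By Schur–Weyl duality, the $\mathfrak{gl}_3$-module of highest weight $\alpha$ then occurs in $S^i(\Lambda^2\mathbb C^3)$. The latter is irreducible of highest weight $(i,i,0)$, because $\Lambda^2\mathbb C^3\cong(\mathbb C^3)^*\otimes\det$. So $\alpha=(i,i,0)$, and likewise $\beta=(j,j,0)$. ∎

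This proves the Theorem in types A and D. Lemma 4 gives type C. ∎

## 7. The Corollary and the case $Gr(3,3)$

*Proof of the Corollary.* In type A, the BGG arrows are the maps whose word consists of one factor $\mathsf{ud}$ and letters $\mathsf a,\mathsf b$. They lift, and so do their compositions. Conversely, the proof of Lemma 7 factors every map of height one into such arrows. This proves 1.

The longest arrow has word $\mathsf u^n\mathsf d^n$, of height $n$. This proves 2.

For line bundles, $\lambda_i-\lambda_{i+\delta}=\delta$. The difference $\lambda_i-\mu_i$ equals $k$ in types A and D, and $2k$ in type C. This proves 3. ∎

On $Gr(3,3)$, the homomorphisms that do not lift are exactly the following.

* In each $|1|$-singular character, the nonstandard arrow, with word $\mathsf{uudd}$.
* In each regular character, ten maps. Six are obtained by ordering the three pieces $\mathsf{uudd},\mathsf a,\mathsf b$. The others are $\mathsf{uuddud}$, $\mathsf{uduudd}$, $\mathsf{uududd}$ and $\mathsf{uuuddd}$.

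The list in [SS] contains only $\mathsf{auuddb}$, $\mathsf{buudda}$ and $\mathsf{uuuddd}$. Because the answers differ, we check one disputed case without translation functors.

**A direct check.** Take the singular pair $\lambda=(4,3,0|2,1,0)$, $\mu=(2,1,0|4,3,0)$, of order four. The first block has two paths $P_1,P_2$ and the second has two paths $Q_1,Q_2$. Their midpoints are
$$P_1=Q_2=\tfrac12(5,3,7,5),\qquad P_2=Q_1=\tfrac12(5,7,3,5).$$
Write an element of $X$ as a matrix, $x=\sum x_{ij}\,v_{P_i}\otimes v_{Q_j}$. By (4), $S_4$ acts by conjugation through its irreducible two-dimensional orthogonal representation, in which
$$s_2\mapsto R=\frac12\begin{pmatrix}-1&\sqrt3\\ \sqrt3&1\end{pmatrix}.$$
So $\sigma_4x=\frac12(\operatorname{tr}x)\,\mathrm{Id}$. Moreover,
$$\Omega_1=\Omega_4=0,\qquad \Omega_2x=-\Omega_3x=2\operatorname{diag}(x_{11},-x_{22}).$$
Since $c_2=c_3s_2$, formula (1) becomes $\Theta=c_3(s_2-1)\Omega_2$. Thus $\Theta x=0$ exactly when $\operatorname{diag}(x_{11},-x_{22})$ commutes with $R$, that is, when $\operatorname{tr}x=0$. Every semi-holonomic homomorphism therefore projects to zero, contrary to [SS, Theorem 4]. Up to a common shift of the midpoints, the same calculation applies to all six fourth-order nonstandard arrows of the de Rham pattern.

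The discrepancy comes from the one-way translations in [SS, Proposition 2]. As applied there, they use the factor of lower highest weight in a sequence like (5) as the submodule and the other factor as the quotient. The actual positions are the opposite. The non-existence results of [SS] are unaffected and are special cases of the Theorem.
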